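\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\Delta_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{Limits of positive solutions of $p$-Laplacian type equations at an
isolated singularity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraas and Pinchover showed that if $V$ lies in a Kato class near
$\zeta\in\{0,\infty\}$, then every positive solution of
\[
-\Delta_p u+V|u|^{p-2}u=0
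\]
in a punctured neighborhood of $\zeta$ has a limit at $\zeta$, and they
described the limits that occur. We give a short proof of their theorem for
all $1<p<\infty$ and $d\geq 2$. It uses one family of radial barriers, the
local Harnack inequality and interior regularity. The ratio limit theorem, the
three-spheres theorem and the comparison principle for operators with a
potential are not needed. The same proof removes the Dini condition from the
existence statement, and shows that the limit is nonzero when $p=d$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

This paper is concerned with positive solutions of the equation
\begin{equation}\label{eq:main}
Q'(u):=-\pl u+V|u|^{p-2}u=0
\end{equation}
near an isolated singular point $\zeta\in\{0,\infty\}$. Here
$\pl u:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ acts on functions of
$x\in\R^d$, with $1<p<\infty$ and $d\geq2$, and $V$ is real and measurable.
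``Near $\zeta$'' means in one of the sets
\[
\Omega_R:=\begin{cases}
\{x\mid 0<|x|<R\} & \text{if }\zeta=0,\\[1mm]
\{x\mid |x|>R\} & \text{if }\zeta=\infty.
\end{cases}
\]
We ask whether a positive solution has a limit at $\zeta$, and which limits are
possible. The unperturbed equation suggests the answer.

\begin{example}\label{ex:free}
Let $V=0$. Apart from the constants, \eqref{eq:main} has near $\zeta$ the
positive solution $|x|^{(p-d)/(p-1)}$ if $p\neq d$, and $|\log|x||$ if $p=d$.
Its radial derivative is a multiple of $r^{(1-d)/(p-1)}$. The solution tends to
$0$ at $\zeta$ if this power of $r$ is integrable at $\zeta$, and to $\infty$
if it is not.
\end{example}

We use the terminology and the hypotheses of \cite{FP}.

\begin{definition}
The \emph{classical cases} are $\zeta=0$, $p\leq d$ and $\zeta=\infty$,
$p\geq d$. In the remaining, \emph{nonclassical} cases, and only in these,
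$r^{(1-d)/(p-1)}$ is integrable at $\zeta$.
\end{definition}

Our standing assumption is that
\begin{equation}\label{eq:G}
|V(x)|\leq G(|x|):=\frac{g(|x|)}{|x|^p}\qquad\text{near }\zeta,
\end{equation}
with $g$ positive, continuous and bounded on $(0,\infty)$. Put $a:=\zeta$ in
the classical cases and $a:=1$ in the nonclassical ones. For $r$ between
$\zeta$ and $1$ let
\begin{equation}\label{eq:W}
F(r):=\left|\int_a^r G(s)s^{d-1}\dd s\right|,\qquad
W(r):=\left|\int_\zeta^r\big(t^{1-d}F(t)\big)^{\frac1{p-1}}\dd t\right|.
\end{equation}
The \emph{Kato condition} of \cite{FP} is the finiteness of this Wolff
potential:
\begin{equation*}\tag{\textbf{C1}}
W(1)<\infty .
\end{equation*}
A part of their theorem requires also the \emph{Dini condition}
\begin{equation*}\tag{\textbf{C2}}
\left|\int_\zeta^1\frac{g(s)}{s}\dd s\right|<\infty\quad(p\neq d),\qquad
\left|\int_\zeta^1\frac{g(s)}{s}|\log s|^{d-1}\dd s\right|<\infty\quad(p=d).
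\end{equation*}

Limits at isolated singularities were studied by Gilbarg and Serrin \cite{GS}
for linear equations, and by Serrin \cite{S64,S65} for quasilinear equations
without a potential. For \eqref{eq:main} we prove the following statement,
which contains the main theorem of Fraas and Pinchover
\cite[Theorem~1.14]{FP}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:G} and \emph{(\textbf{C1})}.
\begin{enumerate}
\item[(i)] Every positive solution $u$ of \eqref{eq:main} near $\zeta$ has a
limit $\ell:=\lim_{x\to\zeta}u(x)\in[0,\infty]$.
\item[(ii)] In the classical cases $\ell>0$. In the nonclassical cases
$\ell<\infty$.
\item[(iii)] In every case there is a positive solution near $\zeta$ with
$0<\ell<\infty$. There is also one with $\ell=\infty$ in the classical cases,
and one with $\ell=0$ in the nonclassical cases.
\end{enumerate}
\end{theorem}

In \cite{FP}, part (ii) is stated for $p\neq d$, and part (iii) under both
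(\textbf{C1}) and (\textbf{C2}). Dropping (\textbf{C2}) does enlarge the class
of potentials.

\begin{example}
Let $1<p<2$, $\zeta=0$ and $g(r)=(1+|\log r|)^{-1}$. Since $g$ increases on
$(0,1)$, we have $F(r)\leq g(r)r^{d-p}/(d-p)$ there. Hence
$W(1)\leq C\int_0^1g(t)^{1/(p-1)}t^{-1}\dd t<\infty$. So (\textbf{C1}) holds,
while (\textbf{C2}) fails.
\end{example}

The proof in \cite{FP} uses a different tool for each assertion. Part (i) is
deduced from the ratio limit theorem of \cite{FP11}, which rests on limiting
dilated equations and on the asymptotics of singular $p$-harmonic functions.
The bound $\ell>0$ comes from a uniqueness theorem proved by Lindqvist's method
\cite{L}, and the bound $\ell<\infty$ from a three-spheres theorem. Part (iii)
uses a second auxiliary potential and the comparison principle for $Q'$ of
\cite{GM}. The dilation approach to ratio limits has since been extended to
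more general operators and potentials by Giri and Pinchover \cite{GP1,GP2} and
by Hou \cite{H}. For related questions on manifolds, see \cite{K}.

We use none of these tools, and we never compare two solutions of
\eqref{eq:main} with each other. Two observations take their place.

First, wherever $0\leq u\leq K$, the equation gives $|\pl u|\leq K^{p-1}G$. So
$u$ can be compared with radial solutions of $-\pl w=\pm K^{p-1}G$ using only
the monotonicity of $\pl$. In $\Omega_R$ this produces an error of at most
$KW(R)$, which is a small fraction of $K$ and can be absorbed.

Second, if $c<\liminf_{x\to\zeta}u(x)$, then $u-c$ solves an equation of the
form \eqref{eq:main} whose potential is at most a multiple of $G$. On spheres
close to $\zeta$ it therefore satisfies Harnack's inequality with a constant
that does not depend on $c$.

\begin{remarks}
1. Applying Harnack's inequality to $u-c$ on a sequence of spheres, and then a
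maximum principle between the spheres, is the classical scheme for equations
without a potential \cite{GS,S65}. The closest use of it known to us is that of
Bonorino, Dutra and dos Santos \cite{BDS}, who prove the convergence at
infinity of bounded solutions of $p$-Laplacian type equations with a given
right-hand side. Here it is made to work with the term $V|u|^{p-2}u$, under
(\textbf{C1}) alone and with no bound assumed on $u$.

\medskip

2. The use of $W$ as a barrier is due to \cite{FP}. In particular, our proof
that $\ell<\infty$ is a reduced form of the comparison behind their
three-spheres theorem. The parameter $\eps$ in \eqref{eq:psi} is the usual
Phragm\'en--Lindel\"of device. The truncation and the exhaustion in
Section~\ref{sec:exist} are also standard.

\medskip

3. Under additional hypotheses, \cite[Theorems~1.11 and 1.17]{FP} give the
rate at which $u$ tends to $\infty$ or to $0$. We do not treat these separate
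results.
\end{remarks}

The paper is arranged in the following way. Section~\ref{sec:prelim} states
the two local estimates that we quote, and introduces the barriers. In
Section~\ref{sec:max} we derive a maximum principle near $\zeta$, which is used
in Section~\ref{sec:exist} to construct the solutions required in part (iii).
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on \eqref{eq:G} and (\textbf{C1}) are in force. Let
$S_r:=\{x\mid |x|=r\}$. By an \emph{annulus} we mean the open set $A(r,s)$
between two spheres $S_r$ and $S_s$, where $r,s\in(0,\infty)$ are distinct and
may come in either order. Annuli are connected because $d\geq2$. Boundaries
are taken in $\R^d\cup\{\infty\}$, so $\partial\Omega_R=S_R\cup\{\zeta\}$. We
identify a radial function with its profile, and write
\[
m_u(r):=\min_{S_r}u,\qquad M_u(r):=\max_{S_r}u .
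\]
Equations and differential inequalities are meant in the weak sense, for
functions in $W^{1,p}_{\mathrm{loc}}$.

We quote two standard interior estimates. Neither involves a singular point.

\begin{proposition}[Harnack inequality]\label{prop:harnack}
Let $D\subset\R^d$ be a bounded domain, $E\subset D$ a compact set, and
$\Lambda>0$. There is a constant $H=H(d,p,D,E,\Lambda)$ such that
\[
\sup_E v\leq H\inf_E v
\]
whenever $v\geq0$ solves $-\pl v+Uv^{p-1}=0$ in $D$, with $U$ bounded and
$\|U\|_{L^d(D)}\leq\Lambda$.
\end{proposition}

This is due to Serrin \cite{S64}; see also \cite[Theorem~3.14]{MZ} for
$p\leq d$ and \cite[Theorem~7.4.1]{PS} for $p>d$. It holds with any $L^q$ norm,
$q>\max\{1,d/p\}$, and we have taken $q=d$.

\begin{proposition}[Interior regularity \cite{S64,D,T}]\label{prop:reg}
Solutions of \eqref{eq:main} with $V\in L^\infty_{\mathrm{loc}}$, and solutions
of $\pl v=f$ with $f\in L^\infty_{\mathrm{loc}}$, are of class $C^1$. If
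$|v|+|\pl v|\leq L$ in a ball $B$, then the $C^{1,\alpha}$ norm of $v$ in the
concentric ball of half the radius is at most $C$, where $\alpha>0$ and $C$
depend only on $d$, $p$, $L$ and $B$.
\end{proposition}

The only comparison principle that we need is the elementary one for $\pl$.

\begin{lemma}\label{lem:comp}
Let $D$ be an annulus or a set $\Omega_R$, and let $v,w\in C^1(D)$. Suppose
that $\limsup(v-w)\leq0$ at every point of $\partial D$, and that
$-\pl v\leq-\pl w$ in the open set $\{v>w\}$. Then $v\leq w$ in $D$.
\end{lemma}

\begin{proof}
For $\eta>0$, the Lipschitz function $\varphi:=(v-w-\eta)^+$ has compact
support in $\{v>w\}$. Testing the inequality with $\varphi$ gives
\[
\int_{\{\varphi>0\}}\big(|\nabla v|^{p-2}\nabla v-|\nabla w|^{p-2}\nabla w\big)
\cdot(\nabla v-\nabla w)\dd x\leq0 .
\]
The integrand is positive wherever $\nabla v\neq\nabla w$. Hence
$\nabla\varphi=0$ a.e., and so $\varphi=0$. Now let $\eta\to0$.
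\end{proof}

We turn to the barriers. Call $R$ \emph{admissible} if it lies strictly between
$\zeta$ and $1$, the bound \eqref{eq:G} holds in $\Omega_R$, and
$W(R)\leq1/4$. By (\textbf{C1}), $W(r)\to0$ as $r\to\zeta$, so every $R$ close
enough to $\zeta$ is admissible. Given an admissible $R$, put $b:=R$ in the
classical cases and $b:=\zeta$ in the nonclassical ones. For $\eps\geq0$ define
on $\Omega_R\cup S_R$ the radial function
\begin{equation}\label{eq:psi}
\psi_\eps(r):=\left|\int_b^r
\Big(t^{1-d}\big(F(t)+\eps\big)\Big)^{\frac1{p-1}}\dd t\right| .
\end{equation}
The integral converges also when $b=\zeta$, by (\textbf{C1}) and the
integrability of $t^{(1-d)/(p-1)}$ in the nonclassical cases. As
$\eps\downarrow0$, the functions $\psi_\eps$ decrease to
\begin{equation}\label{eq:psi0}
\psi:=\psi_0=\begin{cases}
W(R)-W & \text{in the classical cases},\\[1mm]
W & \text{in the nonclassical cases}.
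\end{cases}
\end{equation}
In particular, $0<\psi<W(R)\leq1/4$ in $\Omega_R$.

\begin{lemma}\label{lem:psi}
For every $\eps\geq0$ we have $-\pl\psi_\eps=G$ in $\Omega_R$. In the classical
cases, $\psi_\eps\to\infty$ at $\zeta$ for every $\eps>0$.
\end{lemma}

\begin{proof}
In $\Omega_R$ the radius $r=|x|$ lies strictly between $a$ and $b$. Therefore
\[
r^{d-1}|\psi_\eps'|^{p-2}\psi_\eps'=\pm\big(F(r)+\eps\big)
=\int_r^aG(s)s^{d-1}\dd s\pm\eps,
\]
with the upper sign if $b<a$ and the lower sign if $a<b$. Differentiation gives
$r^{d-1}\pl\psi_\eps=-r^{d-1}G$. The second claim holds because
$t^{(1-d)/(p-1)}$ is not integrable at $\zeta$ in the classical cases.
\end{proof}

\section{A maximum principle near $\zeta$}\label{sec:max}

The next lemma shows that near $\zeta$ the potential affects the maximum
principle only by a factor close to $1$. In the classical cases, a bounded
function needs no boundary condition at $\zeta$.

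\begin{lemma}\label{lem:max}
Let $R$ be admissible. Let $D$ be an annulus contained in $\Omega_R$; in the
classical cases $D=\Omega_R$ is allowed as well. Put
$\Gamma:=\partial D\setminus\{\zeta\}$, and let
$u\in C^1(D)\cap C(D\cup\Gamma)$ be bounded.

If $|\pl u|\leq K^{p-1}G$ in $D$ for some $K>0$, then
\begin{equation}\label{eq:twosided}
\min_\Gamma u-K\psi\leq u\leq\max_\Gamma u+K\psi\qquad\text{in }D.
\end{equation}
If $u$ is a positive solution of \eqref{eq:main} in $D$, then
\begin{equation}\label{eq:max}
\sup_Du\leq\frac{\max_\Gamma u}{1-W(R)}\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\eps>0$ let $w:=\max_\Gamma u+K\psi_\eps$. Then
$-\pl u\leq K^{p-1}G=-\pl w$ in $D$, and $u\leq w$ on $\Gamma$. If
$D=\Omega_R$, then $u-w\to-\infty$ at $\zeta$ by Lemma~\ref{lem:psi}. So
$u\leq w$ by Lemma~\ref{lem:comp}. Letting $\eps\to0$ we get the upper bound in
\eqref{eq:twosided}. The lower bound is the upper bound for $-u$.

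For a positive solution we may take $K=\sup_Du$. Then \eqref{eq:twosided} gives
$K\leq\max_\Gamma u+KW(R)$, which is \eqref{eq:max}.
\end{proof}

\section{Existence of small and large solutions}\label{sec:exist}

In this section $R$ is a fixed admissible radius. We first solve the Dirichlet
problem in annuli, and then exhaust $\Omega_R$.

\begin{lemma}\label{lem:dirichlet}
Let $A\subset\Omega_R$ be an annulus, and assign the value $0$ or $1$ to each
of its two boundary spheres. Then \eqref{eq:main} has a solution
$v\in C^1(A)\cap C(\overline A)$ with these boundary values and with
$0\leq v\leq2$.
\end{lemma}

\begin{proof}
Let $\Phi(t):=\int_0^t(\min\{s^+,2\})^{p-1}\dd s$. Since $V$ is bounded in $A$
and $\Phi$ is Lipschitz, the functional
\[
\int_A\Big(\frac1p|\nabla v|^p+V\Phi(v)\Big)\dd x
\]
is coercive and weakly lower semicontinuous on the set of $v\in W^{1,p}(A)$
with the given trace. So it has a minimizer $v$, and
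\[
\pl v=V(\min\{v^+,2\})^{p-1},\qquad |\pl v|\leq2^{p-1}G .
\]
By Proposition~\ref{prop:reg}, $v\in C^1(A)$. Let $w_\pm$ be the radial
solutions of $-\pl w_\pm=\pm\|\pl v\|_\infty$ with the given boundary values.
Testing with $(v-w_+)^+$ and $(w_--v)^+$, as in Lemma~\ref{lem:comp}, shows
that $w_-\leq v\leq w_+$. Hence $v\in C(\overline A)$.

Since $\pl v=0$ in $\{v<0\}$, Lemma~\ref{lem:comp} gives $v\geq0$. By
\eqref{eq:twosided}, $v\leq1+2\psi<2$. Thus the truncation has no effect, and
$v$ solves \eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:main} has positive solutions $u$ and $v$ in $\Omega_R$ such
that $1/2\leq u\leq3/2$, while $v$ is unbounded near $\zeta$ in the classical
cases and tends to $0$ at $\zeta$ in the nonclassical cases.
\end{lemma}

\begin{proof}
Let the annuli $A_n:=A(r_n,R)$ increase to $\Omega_R$. Let $u_n$ be given by
Lemma~\ref{lem:dirichlet} in $A_n$, with the value $1$ on both boundary
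spheres. By \eqref{eq:twosided}, $|u_n-1|\leq2\psi\leq1/2$. By
Proposition~\ref{prop:reg}, a subsequence converges in
$C^1_{\mathrm{loc}}(\Omega_R)$, and its limit is the required solution $u$.

To construct $v$, fix a sphere $S_\rho\subset A_1$. Put $\Sigma_n:=S_R$ in the
classical cases and $\Sigma_n:=S_{r_n}$ in the nonclassical ones. Take a
solution from Lemma~\ref{lem:dirichlet} which equals $0$ on $\Sigma_n$ and $1$
on the rest of $\partial A_n$. It is positive in $A_n$ by Harnack's inequality,
so a multiple $v_n$ of it has $M_{v_n}(\rho)=1$. By
Propositions~\ref{prop:harnack} and \ref{prop:reg}, a subsequence of $(v_n)$
converges in $C^1_{\mathrm{loc}}(\Omega_R)$ to a positive solution $v$.

Let $D_n$ be the annulus between $\Sigma_n$ and $S_\rho$, and let
$w:=\psi/\psi(\rho)$. By \eqref{eq:max}, $v_n\leq4/3\leq1/\psi(\rho)$ in $D_n$.
Consequently,
\[
-\pl v_n\leq\psi(\rho)^{1-p}G=-\pl w\quad\text{in }D_n,\qquad
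v_n\leq w\quad\text{on }\partial D_n .
\]
Lemma~\ref{lem:comp} gives $v_n\leq w$ in $D_n$, and in the limit
\begin{equation}\label{eq:vpsi}
0<v\leq\frac{\psi}{\psi(\rho)}\qquad\text{in }\bigcup_nD_n .
\end{equation}

In the nonclassical cases $\bigcup_nD_n=\Omega_\rho$ and $\psi=W$, so $v\to0$
at $\zeta$. In the classical cases $D_n=A(\rho,R)$ and $\psi(R)=0$, so by
\eqref{eq:vpsi} the function $v$ extends continuously by $0$ to $S_R$. If $v$
were bounded near $\zeta$, it would be bounded in $\Omega_R$, and
\eqref{eq:max} with $D=\Omega_R$ would give $v\leq0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the second observation from the introduction. Let $H$ be the
constant of Proposition~\ref{prop:harnack} for $D=A(1/2,2)$, $E=S_1$ and
$\Lambda=1$. It depends only on $d$ and $p$.

\begin{lemma}\label{lem:spheres}
Let $u$ be a positive solution of \eqref{eq:main} near $\zeta$, and let $c$ be
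a real number with $c<\liminf_{x\to\zeta}u(x)$. Then for all $r$ close enough
to $\zeta$,
\[
M_u(r)-c\leq H\big(m_u(r)-c\big).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:gamma}
\gamma(r):=\int_{r/2}^{2r}\frac{g(s)}s\dd s\longrightarrow0
\qquad\text{as }r\to\zeta .
\end{equation}
Indeed, for $r$ close to $\zeta$, one of the intervals $[r/4,r/2]$ and
$[2r,4r]$ is separated from $a$ by $(r/2,2r)$. For $t$ in that interval,
\[
F(t)\geq\int_{r/2}^{2r}G(s)s^{d-1}\dd s\geq2^{-|d-p|}\,r^{d-p}\gamma(r).
\]
Integrating $(t^{1-d}F(t))^{1/(p-1)}$ over it, we obtain
\[
\gamma(r)^{\frac1{p-1}}\leq C(d,p)\,|W(4r)-W(r/4)|,
\]
and the right-hand side tends to $0$.

Now let $v:=u-c$. Near $\zeta$ the function $v$ has a positive lower bound, so
$u/v=1+c/v$ is bounded there. Also,
\[
-\pl v+Uv^{p-1}=0,\qquad\text{where } U:=V\,(u/v)^{p-1}.
\]
For $r$ close to $\zeta$, the function $y\mapsto v(ry)$ thus solves in
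$A(1/2,2)$ the equation with the potential $U_r(y):=r^pU(ry)$, and
$|U_r(y)|\leq C_1g(r|y|)$. Since $g$ is bounded,
\[
\int_{A(1/2,2)}|U_r|^d\dd y\leq C_2\gamma(r).
\]
Here $C_1$ and $C_2$ may depend on $u$ and $c$, but not on $r$. By
\eqref{eq:gamma} the integral is at most $1$ once $r$ is close enough to
$\zeta$, and then Proposition~\ref{prop:harnack} gives $M_v(r)\leq Hm_v(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\ell:=\liminf_{x\to\zeta}u(x)$. If $\ell=\infty$ there is nothing to
prove. Otherwise, choose a strictly monotone sequence of admissible radii
$r_n\to\zeta$ with $m_u(r_n)\to\ell$. By Lemma~\ref{lem:spheres},
\[
\limsup_{n\to\infty}M_u(r_n)\leq c+H(\ell-c)\qquad\text{for every real }c<\ell .
\]
Letting $c\uparrow\ell$, we find that $M_u(r_n)\to\ell$. Now \eqref{eq:max},
with $R=r_n$, gives
\[
\sup_{A(r_n,r_{n+1})}u\leq
\frac{\max\{M_u(r_n),M_u(r_{n+1})\}}{1-W(r_n)}\longrightarrow\ell .
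\]
The closures of these annuli cover a punctured neighborhood of $\zeta$. Hence
$\limsup_{x\to\zeta}u(x)\leq\ell$, and the limit exists.

\medskip

(ii) Choose an admissible $R$ such that $u$ is a positive solution in a
neighborhood of $\Omega_R\cup S_R$. Consider the functions
\[
w:=k(\theta-\psi_\eps),\qquad k>0,\quad\theta\leq1,\quad\eps\geq0 .
\]
In the set $\{w>u\}$ we have $u<k$, and therefore
\[
-\pl w=-k^{p-1}G\leq-Vu^{p-1}=-\pl u .
\]
By Lemma~\ref{lem:comp}, $w\leq u$ in $\Omega_R$ provided that $w\leq u$ on
$S_R$ and near $\zeta$.

In the classical cases take $k=m_u(R)$, $\theta=1$ and $\eps>0$. Then
$w=m_u(R)$ on $S_R$ and $w\to-\infty$ at $\zeta$, so $w\leq u$. Letting
$\eps\to0$, we get
\[
u\geq m_u(R)(1-\psi)\geq\tfrac34\,m_u(R)\qquad\text{in }\Omega_R .
\]
Thus $\ell>0$.

In the nonclassical cases suppose that $\ell=\infty$, and take $\theta=W(R)$
and $\eps=0$. Then $w$ is bounded and vanishes on $S_R$. So
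$u\geq k\,(W(R)-\psi)$ in $\Omega_R$ for every $k>0$. This is impossible,
because $\psi<W(R)$ in $\Omega_R$. Thus $\ell<\infty$.

\medskip

(iii) By (i), the two solutions of Lemma~\ref{lem:exist} have limits at
$\zeta$. The first limit lies in $[1/2,3/2]$. The second is $\infty$ in the
classical cases and $0$ in the nonclassical cases.
\end{proof}

\end{document}
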